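\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tho}{\hat\theta^{\mathrm o}}

\title{Sharp oracle properties for high-dimensional\\ inhomogeneous Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inhomogeneous Gibbs point processes are commonly fitted by penalized pseudo-likelihood. For a window of volume $n$ and $p$ parameters, of which a fixed number $m$ are active, Ba and Coeurjolly obtained the oracle property when $p^2=o(n)$. We determine the range in which this property holds, allowing $m$ to diverge and $p$ to be almost exponential in $n$. The critical signal strength for the SCAD and MC+ penalties is $r_n=\sqrt{(\log p)/n}+m/n$. Above it, under a restricted eigenvalue condition, $O(\log m)$ weighted lasso steps return exactly the oracle estimator. Below it, selection fails in some Poisson models. The studentized oracle estimator is within $O(m/\sqrt n)$ of a normal law, and this order is attained. We assume neither mixing nor uniqueness of the Gibbs measure, and the non-degeneracy of the score variance is proved rather than assumed. We also give a Bernstein inequality for innovations.
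\end{abstract}

\section{Introduction}

The positions of trees in a forest, or of disease cases in a region, reflect both the environment and the interactions between individuals. Gibbs point processes (GPPs) describe the two effects together through the Papangelou conditional intensity, which is the rate at which a point appears at $u\in\R^d$ given the remaining configuration $x$. We consider the log-linear model
\begin{equation}\label{model}
\lambda_\theta(u,x)=\exp\{\psi^\top s(u,x)+\beta^\top z(u)\},\qquad \theta=(\psi,\beta)\in\R^l\times\R^{p-l},
\end{equation}
where $s$ collects interaction terms and $z$ spatial covariates. Its likelihood is intractable, so $\theta$ is usually estimated by pseudo-likelihood, with a penalty when the covariates are numerous.

Let $n$ be the volume of the window and $m$ the number of active parameters. \citet[Theorem~3]{BC} obtained a sparse and asymptotically normal local maximizer of the penalized pseudo-likelihood. They require $m$ fixed, $p^2=o(n)$, a tuning parameter much larger than $p/\sqrt n$, a lower bound on the variance of the score, and a lower bound on the Hessian at every configuration. \citet{CBC} proved consistency and sparsity of the adaptive lasso with diverging $m$ and $l$, also in infill regimes. They need $p^4$ to be negligible relative to the expected number of points, and they assume that the Hessian concentrates around its mean. Ba and Coeurjolly identify the lack of concentration inequalities for inhomogeneous GPPs as the obstacle to a finite-sample theory.

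More is known for other kinds of data. For independent observations, oracle properties with $p\gg n$ are proved by \citet{FL}, \citet{Zh} and \citet{FLSZ}, and the role of the condition $m^2=o(n)$ goes back to \citet{Po}. For binary Markov fields with random covariates, \citet{Mu} give estimation rates for the lasso, and \citet{MB} construct a debiased estimator when $m=o\{\sqrt n/(\sqrt{\log n}\,\log p)\}$. In fixed dimension, self-normalized central limit theorems without mixing are due to \citet{JK}, \citet{CJ} and \citet{Deb}.

Our aim is to find the exact range of the oracle property for the model~\eqref{model}. Put
\[
r_n=\sqrt{\frac{\log p}{n}}+\frac mn .
\]
We show that sparsity holds when $mr_n^2\to0$ and the tuning parameter is much larger than $r_n$. Asymptotic normality holds when in addition $m^2=o(n)$. For fixed $m$, this replaces $p^2=o(n)$ by $\log p=o(n)$, and $p/\sqrt n$ by $\sqrt{(\log p)/n}$. The variance assumption is removed, and the Hessian assumption is replaced by one on the expectation of its active block. We then show that a standard algorithm finds the good maximizer as soon as the signal is much larger than $r_n$. Finally, we show that neither term of $r_n$, nor the condition $m^2=o(n)$, can be improved.

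The main difficulty is that the Hessian need not concentrate around its mean when several phases coexist. We compare it instead with conditional expectations, using the coding sets of \citet{Be}. The normal approximation combines Stein's method under random normalization, as in \citet{CJ}, with integration by parts for Papangelou intensities, as in \citet{To}. The contraction argument for the algorithm is adapted from \citet{Zh} and \citet{FLSZ}.

Section~\ref{sec:gpp} recalls GPPs and Section~\ref{sec:est} defines the estimators. The results are stated in Section~\ref{sec:asy} and discussed in Section~\ref{sec:disc}. Proofs are in Appendices~\ref{app:aux}--\ref{app:sharp}.

\section{Gibbs point processes}\label{sec:gpp}

\subsection{Background and definitions}

A configuration $x$ is a locally finite subset of $\R^d$. We write $x_B=x\cap B$, and $|\cdot|$ for cardinality or volume. A function $\phi(u,x)$ has \emph{range $R$} if it depends on $x$ only through the points within distance $R$ of $u$.

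A Papangelou intensity is a function $\lambda(u,x)\ge0$ such that $\lambda_2(u,v,x)=\lambda(u,x)\lambda(v,x\cup u)$ is symmetric in $u,v$. For $x=\{u_1,\dots,u_j\}$, the weight
\[
w(x\mid y)=\prod_{i=1}^j\lambda(u_i,\,y\cup\{u_1,\dots,u_{i-1}\})
\]
is then independent of the ordering, and we put $w(x)=w(x\mid\emptyset)$. For bounded $B$, let $\pi_B=\sum_{j\ge0}\mathrm{Leb}_B^{\otimes j}/j!$. This is a measure on the finite subsets of $B$, with an atom of mass one at $\emptyset$.

Let $\lambda$ be bounded and have range $R$. A point process $X$ is a GPP for $\lambda$ if, for every bounded Borel set $B$, the law of $X_B$ given $X_{B^c}$ has $\pi_B$-density proportional to $w(\cdot\mid X_{B^c})$. There may be several such processes, and our results apply to each of them. An equivalent definition is the Georgii--Nguyen--Zessin (GNZ) formula \citep[see][]{De}. It states that the \emph{innovation}
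\[
I(\phi)=\sum_{u\in X}\phi(u,X\setminus u)-\int\phi(u,X)\lambda(u,X)\dd u
\]
has mean zero for every integrable $\phi$. Write $\Delta_uF(x)=F(x\cup u)-F(x)$. The GNZ formula applied to $\phi(u,x)F(x\cup u)$ gives, subject to integrability,
\begin{equation}\label{ibp}
\E\{I(\phi)F(X)\}=\E\int\phi(u,X)\,\Delta_uF(X)\,\lambda(u,X)\dd u .
\end{equation}
If $\phi(u,\cdot)=0$ for $u\notin B$, both formulas also hold conditionally on $X_{B^c}$.

\subsection{Inhomogeneous models}

In~\eqref{model}, $s$ has range $R$, and on finite configurations it is the increment $s(u,x)=s(x\cup u)-s(x)$ of a statistic. For the Strauss model, $s(u,x)$ counts the points of $x$ within distance $R$ of $u$. For the Geyer saturation model it is a bounded function. We write $t(u,x)=(s(u,x),z(u))\in\R^p$. The true parameter is $\theta_0=(\psi_0,\beta_0)$, and $\lambda=\lambda_{\theta_0}$.

\section{Parametric estimation of the conditional intensity}\label{sec:est}

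\subsection{Pseudo-likelihood}

Let $D$ be a bounded Borel set of volume $n$, and suppose that $X$ is observed within distance $R$ of $D$. The normalized log-pseudo-likelihood is
\[
\ell(\theta)=\frac1n\sum_{u\in X_D}\theta^\top t(u,X\setminus u)-\frac1n\int_D\lambda_\theta(u,X)\dd u .
\]
It is concave and upper semicontinuous, and $U=\nabla\ell(\theta_0)=I(\one_Dt)/n$.

The subscripts $1$ and $2$ denote the first $m\ge l$ and the last $p-m$ coordinates, and we assume $\theta_{02}=0$. We put $\beta_{\min}=\min_{l<j\le m}|\theta_{0j}|$. The \emph{oracle estimator} $\tho$ maximizes $\ell$ subject to $\theta_2=0$.

\subsection{Regularization}

Given penalties $P_j:[0,\infty)\to[0,\infty)$ with $P_j(0)=0$, let
\[
Q(\theta)=\ell(\theta)-\sum_{j>l}P_j(|\theta_j|).
\]
The SCAD and MC+ penalties with tuning parameter $\tau$ and shape $\gamma$ have derivatives $\min\{\tau,(\gamma\tau-y)_+/(\gamma-1)\}$ and $(\tau-y/\gamma)_+$, with $\gamma>2$ and $\gamma>1$ respectively. Both satisfy
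\begin{equation}\label{pen}
(\tau-y/\gamma)_+\le P'(y)\le\tau\,\one\{y<\gamma\tau\}.
\end{equation}
For these two penalties we study the local linear approximation algorithm of \citet{ZL}:
\begin{equation}\label{lla}
\theta^{(0)}=0,\qquad \theta^{(k+1)}\in\operatorname*{argmax}_{\theta\in\Theta}\Big\{\ell(\theta)-\sum_{j>l}P'(|\theta^{(k)}_j|)\,|\theta_j|\Big\}.
\end{equation}
Each step is a weighted lasso on the compact convex set
\[
\Theta=\Big\{\theta:\ \|\theta\|\le\rho,\ \int_D(|\beta^\top z(u)|-\rho)_+\dd u\le1\Big\}.
\]
Here $\rho$ is any constant with $\rho\ge1+\max\{\|\theta_0\|,\sup_D|\beta_0^\top z|\}$. Such a constant exists under the conditions below, by~\eqref{theta0}.

\section{Asymptotic properties}\label{sec:asy}

We let $n\to\infty$ along a sequence. The window, the process, the covariates, $\theta_0$, $m\ge1$, $p\ge2$ and the penalties may all depend on $n$. The quantities $d$, $l$ and $R$ are fixed.

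\subsection{Notation and conditions}

We write $\|\cdot\|$ for the Euclidean or spectral norm, and often omit the argument $X$. Define
\begin{gather*}
A=\frac1n\int_Dt(u)t(u)^\top\lambda(u)\dd u,\qquad \bar A=\E A,\qquad V=A_{11}+\frac1n\int_D\int_D\kappa(u,v)\dd u\dd v,\\
\kappa(u,v)=t_1(u)t_1(v)^\top\{\lambda(u)\lambda(v)-\lambda_2(u,v)\}+\Delta_vt_1(u)\,\Delta_ut_1(v)^\top\lambda_2(u,v),
\end{gather*}
and $\Sigma=A_{11}^{-1}VA_{11}^{-1}$. The random matrix $nV$ is the matrix $\mathbf A_{n,11}+\mathbf B_{n,11}$ of \citet{BC}. The sets $\Lambda_k=R(k+[0,1)^d)$, $k\in\mathbb Z^d$, are called \emph{cells}. In the following conditions, $M\ge1$ and $\eta\in(0,1]$ do not depend on $n$.

\begin{enumerate}
\item[(H.1)] $D$ meets at most $Mn$ cells.
\item[(H.2)] $|z_j(u)|\le M$ for all $j$ and $u$.
\item[(H.3)] $\lambda(u,x)e^{\eta\|s(u,x)\|}\le M$ for all $u,x$, and $\lambda(u,\emptyset)\ge1/M$ for $u\in D$.
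\item[(H.4)] The eigenvalues of $\bar A_{11}$ lie in $[1/M,M]$.
\item[(H.5)] $\delta^\top\bar A\delta\ge\|\delta\|^2/M$ for every $\delta\in\R^p$ with $\|\delta\|_1\le5\sqrt m\,\|\delta\|$.
\end{enumerate}
Condition (H.5) is used only for the algorithm. Positive constants $c,C$ may change from line to line. They depend only on $d,l,R,M,\eta$, and on $\rho$ and $k_0$ where these occur.

For general penalties, choose a sequence $\epsilon_n$ with $\epsilon_n/r_n\to\infty$. Let $a_n$ be the largest, over $l<j\le m$, of the Lipschitz constants of $y\mapsto P_j(|y|)$ on $[\theta_{0j}-\epsilon_n,\theta_{0j}+\epsilon_n]$. Let
\[
b_n=\min_{j>m}\ \liminf_{y\downarrow0}P_j(y)/y .
\]
Finally, $G$ denotes a deterministic $k_0\times m$ matrix with orthonormal rows, where $k_0$ is fixed. Matrix square roots are symmetric.

\subsection{Main results}

We begin with a concentration inequality that holds at any strength of interaction.

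\begin{theorem}\label{thm:bern}
Let $X$ be a GPP whose Papangelou intensity has range $R$ and is at most $M$. Let $\phi$ have range $R$ and satisfy $|\phi(u,x)|\le h(u)$, where $h$ is bounded with bounded support. Then, with $C=C(d,R,M)$,
\[
\PP\big\{|I(\phi)|>C(\|h\|_{L^2}\sqrt y+\|h\|_\infty\, y)\big\}\le2e^{-y},\qquad y>0 .
\]
\end{theorem}

The next result concerns the oracle estimator. Taking $m=p$, it covers the unregularized estimator.

\begin{theorem}\label{thm:clt}
Assume (H.1)--(H.4).
\begin{enumerate}
\item[(i)] For some constant $c_0>0$, the event $\Omega_0=\{A_{11}\succeq c_0\mathrm I,\ V\succeq c_0\mathrm I\}$ has probability at least $1-Cme^{-cn/m}$.
\item[(ii)] For a unit vector $e\in\R^{k_0}$, let $T^{\mathrm o}=\sqrt n\,e^\top(G\Sigma G^\top)^{-1/2}G(\tho_1-\theta_{01})$, with $T^{\mathrm o}=0$ when this is undefined. If $Z$ is standard normal, then
\[
|\E F(T^{\mathrm o})-\E F(Z)|\le Cm/\sqrt n
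\]
for every $1$-Lipschitz function $F$ with $|F|\le1$.
\end{enumerate}
\end{theorem}

Our extension of the main theorem of \citet{BC} is the following.

\begin{theorem}\label{thm:oracle}
Assume (H.1)--(H.4) and $mr_n^2\to0$.
\begin{enumerate}
\item[(i)] Rates: $\|\tho-\theta_0\|=O_\PP(\sqrt{m/n})$ and $\|\tho-\theta_0\|_\infty+\|\nabla\ell(\tho)\|_\infty=O_\PP(r_n)$.
\item[(ii)] Sparsity: if $\sqrt m\,a_n=O(r_n)$ and $b_n/r_n\to\infty$, then with probability tending to one $Q$ has a local maximizer $\hat\theta$ with $\hat\theta_2=0$ and $\|\hat\theta-\tho\|\le C\sqrt m\,a_n$.
\item[(iii)] Asymptotic normality: if moreover $m^2=o(n)$ and $\sqrt{mn}\,a_n\to0$, then
\[
\sqrt n\,(G\Sigma G^\top)^{-1/2}G(\hat\theta_1-\theta_{01})\xrightarrow{d}\mathcal N(0,\mathrm I_{k_0}).
\]
This remains true if $\Sigma$ is evaluated at $\hat\theta$ instead of $\theta_0$.
\end{enumerate}
\end{theorem}

For SCAD and MC+ with $\tau/r_n\to\infty$ and $\beta_{\min}\ge2\gamma\tau$, take $\epsilon_n=\gamma\tau$. Then $a_n=0$ and $b_n=\tau$, so $\hat\theta=\tho$. The next theorem shows how to find this maximizer. It needs no separate growth condition on $m$ or $p$.

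\begin{theorem}\label{thm:alg}
Assume (H.1)--(H.5) and $m>l$, and use SCAD or MC+. There is a constant $\gamma_0$ such that, if
\[
\gamma\ge\gamma_0,\qquad \tau/r_n\to\infty,\qquad \beta_{\min}\ge2\gamma\tau,
\]
then $mr_n^2\to0$ and the following hold with probability tending to one.
\begin{enumerate}
\item[(i)] The iterates~\eqref{lla} satisfy $\theta^{(k)}=\tho$ for all $k\ge2+\log_2m$, and these iterates select exactly the active covariates.
\item[(ii)] If $\bar A\succeq\mathrm I/M$, then $\tho$ is the only local maximizer of $Q$ on $\Theta$ with a finite value. In particular it is the global maximizer on $\Theta$.
\end{enumerate}
\end{theorem}

These results are sharp, even without interaction.

\begin{theorem}\label{thm:sharp}
Let $m-1$ be a power of $4$, $p\ge2m$, $p\to\infty$, $mr_n^2\to0$ and $0<\beta_*\le(m-1)^{-1/2}$. There is a family of Poisson models with common covariates, each having $m$ non-zero coefficients and $\beta_{\min}=\beta_*$. After reordering the coordinates, each satisfies (H.1)--(H.5) with fixed constants, and the following hold.
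\begin{enumerate}
\item[(i)] If $\beta_*=o(\sqrt{(\log p)/n})$, then for every estimator of the support, the largest error probability over the family tends to one.
\item[(ii)] Let $m^2/n\to\infty$, $\beta_*=o(m/n)$ and $\gamma$ be fixed. In each model, with probability tending to one, there is no $\tau\ge0$ for which the SCAD or MC+ criterion has a local maximizer in $\R^p$ with the true support.
\item[(iii)] Let $m\to\infty$. For a suitable $G$ with one row and $e=1$, the Wasserstein distance between $T^{\mathrm o}$ and $\mathcal N(-c_*m/\sqrt n,1)$ is $o(m/\sqrt n)$, where $c_*>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

If $\beta_*=o(r_n)$, every subsequence has a further subsequence to which (i) or (ii) applies. Part (iii) shows that the rate in Theorem~\ref{thm:clt} is attained, and that asymptotic normality can fail whenever $m^2/n\not\to0$.

\subsection{Discussion of the conditions}

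Condition (H.1) holds for convex windows increasing to $\R^d$. The first part of (H.3) is local stability, uniformly for $\psi$ in a ball of radius $\eta$ around $\psi_0$. When $\beta_0^\top z$ is uniformly bounded, (H.3) holds for the Strauss model with fixed $\psi_0<0$ and for the Geyer model with any fixed $\psi_0$.

For such models, (H.4) and (H.5) can be checked on the covariates alone. Suppose that $\beta_0^\top z$ is uniformly bounded, that $\psi_0$ and $s$ are fixed, and that $s$ is translation invariant. Suppose also that no non-trivial combination of the $s_j(0,\cdot)$ is almost surely constant under a Poisson law. By Lemma~\ref{lem:comp} below, $\E[\{y+a_\psi^\top s(u)\}^2\lambda(u)]$ dominates a fixed positive definite form in $(y,a_\psi)$. Hence
\[
a^\top\bar Aa\asymp\|a_\psi\|^2+\frac1n\int_D(a_\beta^\top z)^2 .
\]
In contrast, condition ($\mathcal C$.6) of \citet{BC} concerns every configuration. It fails at $x=\emptyset$ for the Strauss and Geyer models, since $s(u,\emptyset)=0$.

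Theorem~\ref{thm:oracle} contains Theorem~3 of \citet{BC}, provided their bounds are read as uniform in $u$ and $n$ and their parameter set contains a fixed ball in $\psi$. With $m$ fixed, their ($\mathcal C$.1)--($\mathcal C$.4) give (H.1)--(H.3) and the upper bound in (H.4). Here their moment condition bounds $s(u,\emptyset)$, by Lemma~\ref{lem:comp}. Their ($\mathcal C$.6) and Fatou's lemma give the lower bound in (H.4). For the penalty, take $\epsilon_n=K_n\sqrt{p/n}$ with $K_n\to\infty$ slowly. A Taylor expansion of $P_j'$ under their assumptions gives $\sqrt n\,a_n\to0$, and $b_n\gg p/\sqrt n\ge cr_n$. Their correction matrix $\boldsymbol\Pi_n$ tends to zero, and their variance condition ($\mathcal C$.5) is not needed.

\section{Discussion and conclusion}\label{sec:disc}

For locally stable interactions of finite range, dependence changes only the constants in the oracle theory: the upper bounds hold for every Gibbs measure, and the lower bounds are Poissonian. The term $\sqrt{(\log p)/n}$ limits every method. The term $m/n$ comes from the second-order bias of the pseudo-likelihood. We prove it necessary for SCAD and MC+, but we do not know whether a bias-corrected method can avoid it.

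Theorem~\ref{thm:alg} requires $\gamma\ge\gamma_0$, whereas Theorem~\ref{thm:oracle} allows any $\gamma$. We do not treat a diverging number of interaction terms or infill asymptotics, which \citet{CBC} allow for much smaller $p$. Infinite range interactions and the data-driven choice of $\tau$ are also left aside.

\appendix

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:bern}}\label{app:aux}

Write $B^+=B+[-R,R]^d$ and $K_v=v+[-2R,2R]^d$. The first two lemmas and Theorem~\ref{thm:bern} use only that $\lambda\le M$ has range $R$.

\begin{lemma}\label{lem:comp}
For bounded $B$ and $F\ge0$,
\[
e^{-M|B^+|}\int Fw\dd\pi_B\le\E\{F(X_B)\mid X_{(B^+)^c}\}\le e^{M|B^+|}\int Fw\dd\pi_B .
\]
The same bounds hold given the configuration outside any larger set, and unconditionally.
\end{lemma}

\begin{proof}
Given $X_{(B^+)^c}=y$, the density of $X_B$ at $x$ is $Z_y^{-1}w(x)\int w(x'\mid x\cup y)\,\pi_{B^+\setminus B}(\mathrm dx')$. The normalizing constant $Z_y$ and the integral both lie in $[1,e^{M|B^+|}]$. The last assertion is the tower property.
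\end{proof}

\begin{lemma}\label{lem:var}
Let $\phi(v,x)$ depend only on $v$ and $x\cap K_v$, and vanish for $v$ outside a finite union of cells $B$. Then
\[
\E I(\phi)^2\le C\,\E\int\phi(v)^2(1+|X\cap K_v|)\lambda(v)\dd v ,
\]
and the same holds conditionally on $X_{B^c}$.
\end{lemma}

\begin{proof}
The variable $Y_k=I(\one_{\Lambda_k}\phi)$ is centered given $X_{\Lambda_k^c}$, and $Y_{k'}$ is a function of $X_{\Lambda_k^c}$ if $\|k-k'\|_\infty>2$. Thus $\E I(\phi)^2\le5^d\sum_k\E Y_k^2$. By the Cauchy--Schwarz inequality,
\[
Y_k^2\le2|X_{\Lambda_k}|\sum_{v\in X_{\Lambda_k}}\phi(v,X\setminus v)^2+2MR^d\int_{\Lambda_k}\phi^2\lambda .
\]
The GNZ formula concludes the proof.
\end{proof}

\paragraph{Coding.} Let $B_0$ be a cube made of $L^d$ cells, with $L$ fixed, and let $B_k=B_0+Rk$. Split $\mathbb Z^d$ into its residue classes modulo $L+2$. For a class $i$, let $\mathcal F_i$ be generated by the configuration outside the blocks $B_k$ of that class. These blocks do not interact. Given $\mathcal F_i$, functions $F_k$ of $X\cap B_k^{++}$, with $k$ in class $i$, are therefore independent, with means $\E(F_k\mid X_{B_k^c})$.

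\begin{proof}[Proof of Theorem~\ref{thm:bern}]
Take $B_k=\Lambda_k$ and $Y_k=I(\one_{\Lambda_k}\phi)$. If $|y|\,\|h\|_\infty\le1$ and $j=|X_{\Lambda_k}|$, then
\[
Y_k^2e^{|yY_k|}\le Ce^{j}\Big\{j\sum_{u\in X_{\Lambda_k}}h(u)^2+\int_{\Lambda_k}h^2\Big\}.
\]
The conditional density of $X_{\Lambda_k}$ is at most $M^j$, so the conditional mean of this quantity is at most $C\int_{\Lambda_k}h^2$. Let $I_i(\phi)$ be the sum of the $Y_k$ over class $i$. Since $e^y\le1+y+y^2e^{|y|}$,
\begin{equation}\label{mgf}
\E\{e^{yI_i(\phi)}\mid\mathcal F_i\}\le\exp(Cy^2\|h\|_{L^2}^2)\qquad\text{if }|y|\,\|h\|_\infty\le1 .
\end{equation}
H\"older's inequality over the $3^d$ classes and Chernoff's bound finish the proof.
\end{proof}

\paragraph{Elementary bounds.} From now on we assume (H.1)--(H.4). We identify $a\in\R^m$ with $(a,0)\in\R^p$, and put $h_a=\one_Da_\beta^\top z$. Condition (H.3) gives, for every $q\ge0$,
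\begin{equation}\label{poly}
(1+\|s\|)^qe^{\eta\|s\|/2}\lambda\le C_q ,
\end{equation}
which we use without further mention. Lemma~\ref{lem:comp} gives $\E\lambda(u)\ge c\lambda(u,\emptyset)\ge c$ on $D$. Hence
\begin{equation}\label{gram}
\frac1n\int h_a^2\le C(a^\top\bar Aa+\|a_\psi\|^2),\qquad a\in\R^p .
\end{equation}
Together with (H.2) and (H.4), this yields
\begin{equation}\label{ha}
\int h_a^2\le Cn\|a\|^2,\qquad \|h_a\|_\infty\le M\sqrt m\,\|a\|,\qquad a\in\R^m .
\end{equation}
Next, $\theta_0^\top\bar A\theta_0=n^{-1}\int_D\E(\lambda\log^2\lambda)\le C$. Also, (H.3) bounds both $\|s(u,\emptyset)\|$ and $|\log\lambda(u,\emptyset)|$ on $D$. Therefore
\begin{equation}\label{theta0}
\|\theta_0\|+\sup_D|\beta_0^\top z|\le C .
\end{equation}

Computing $\lambda_2$ in both orders gives
\begin{equation}\label{lam2}
\lambda_2(u,v,x)\le M^2\exp\big[-\eta\max\{\|s(u,x)\|,\|s(v,x)\|,\|s(u,x\cup v)\|,\|s(v,x\cup u)\|\}\big].
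\end{equation}
Consequently, for $u,v\in D$, $a,b\in\R^m$ and every configuration,
\begin{equation}\label{kap}
|a^\top\kappa(u,v)b|\le C\,\one\{\|u-v\|\le R\}\,(\|a_\psi\|+|h_a(u)|)(\|b_\psi\|+|h_b(v)|).
\end{equation}
By~\eqref{ha}, the norms of $A_{11}$, of $V$, and of each row of the $p\times m$ block $A_{\cdot1}$ are at most $C$ for every configuration.

If $\phi$ has range $R$, then
\begin{equation}\label{diff}
\Delta_vI(\phi)(x)=\phi(v,x)+\sum_{u\in x}\Delta_v\phi(u,x\setminus u)-\int\Delta_v(\phi\lambda)(u,x)\dd u
\end{equation}
depends on $x$ only through $x\cap K_v$. For $\phi=\one_Ds_j$ it is bounded by $C\zeta(v,x)$, where
\[
\zeta(v,x)=1+\|s(v,x)\|+\sum_{u\in x,\ \|u-v\|\le R}\big\{\|s(u,x\setminus u)\|+\|s(u,(x\setminus u)\cup v)\|\big\}.
\]
If $y$ is any of the norms in this expression, a suitable ordering of the points shows that $w(x\cup v)\le M^{|x|+1}e^{-\eta y}$. Thus $\zeta^qw(x\cup v)\le C_q(1+|x|)^qM^{|x|}$, and Lemma~\ref{lem:comp} gives
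\begin{equation}\label{zeta}
\int\zeta(v,x)^qw(x\cup v)\,\pi_{K_v}(\mathrm dx)\le C_q,\qquad \E\{\zeta(v)^q\lambda(v)\}\le C_q .
\end{equation}

\begin{lemma}\label{lem:mat}
Fix coding blocks $B_k$, and put $|a|_k^2=\|a_\psi\|^2+\int_{B_k^+}h_a^2$. Let $F_k$ be symmetric $p\times p$ matrices that depend on $X\cap B_k^{++}$, vanish unless $B_k^+$ meets $D$, and satisfy $|a^\top F_kb|\le C|a|_k|b|_k$. Let $N_k=F_k-\E(F_k\mid X_{B_k^c})$ and $N=n^{-1}\sum_kN_k$, where the sum is over one class or over all $k$. Then, for $a\in\R^m$ and $0<\varepsilon\le1$,
\begin{gather}
\sum_k\|(N_k)_{11}a\|^2\le Cmn\|a\|^2,\qquad \PP(\|N_{11}\|>\varepsilon)\le Cme^{-c\varepsilon^2n/m},\label{mat1}\\
\E\max_j\|e_j^\top N_{\cdot1}\|^2\le C\,\frac{m+\log p}n,\qquad \E\max_{j,j'}|e_j^\top Ne_{j'}|\le C\sqrt{\frac{\log p}n},\label{mat2}
\end{gather}
where $(e_j)$ is the canonical basis of $\R^p$.
\end{lemma}

\begin{proof}
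It suffices to treat one class, conditionally on $\mathcal F_i$, and to sum over the $O(n)$ indices for which $B_k^+$ meets $D$. By~\eqref{ha}, $|a|_k^2\le Cm\|a\|^2$ and $\sum_k|a|_k^2\le Cn\|a\|^2$. This gives the first bound, and also $\|(N_k)_{11}\|\le Cm$.

The matrix Bernstein inequality \citep{Tr} states that independent centered symmetric $m\times m$ matrices with $\|Z_k\|\le b$ and $\|\sum\E Z_k^2\|\le v$ satisfy $\PP(\|\sum Z_k\|\ge y)\le2m\exp\{-y^2/(2v+2by/3)\}$. The second bound follows.

Since $|e_j|_k\le C$, Hoeffding's inequality shows that $e_j^\top Ne_{j'}$, and $e_j^\top Na$ for unit $a\in\R^m$, are sub-Gaussian with variance factor $C/n$. Maximizing over $j,j'$ and over a $1/2$-net of the unit sphere with at most $5^m$ points gives~\eqref{mat2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}(i)}\label{app:nondeg}

For $\phi$ of range $R$ vanishing outside $D$, define
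\[
O_\phi(v)^2=\int\{\Delta_vI(\phi)(x)\}^2\,\frac{w(x\cup v)}{1+|x|}\,\pi_{K_v}(\mathrm dx).
\]
For each $v$, $O_\phi(v)$ is a seminorm in $\phi$. It vanishes for $v\notin D^+$, and $|D^+|\le Cn$. The next lemma says that the score must react to the insertion of single points. The reason is that its mean changes when the model is perturbed.

\begin{lemma}\label{lem:osc}
If $a\in\R^m$ is a unit vector and $g=\one_Da^\top t_1$, then $\int O_g^2\ge cn$.
\end{lemma}

\begin{proof}
Put $\vartheta^2=n^{-1}\int O_g^2$ and $h=h_a$.

\emph{Step 1: change of measure.} Let $\lambda'$ be a Papangelou intensity of range $R$ with $\lambda'^2\le C\lambda$, and let $w'$ be its weight. Let $X'$ have $\pi_{D^+}$-density proportional to $w'$, and write $\E'$ for expectations with $X'$ in place of $X$. Innovations are still defined with $\lambda$. We claim that
\begin{equation}\label{tilt}
\Big|\int_D\E'\{\phi(u)(\lambda'(u)-\lambda(u))\}\dd u\Big|\le C\int O_\phi .
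\end{equation}
Add the points of $X'$ in lexicographic order. The GNZ formula gives
\begin{align*}
\E'|I(\phi)-I(\phi)(\emptyset)|&\le\int_{D^+}\E\{|\Delta_vI(\phi)(X'_{<v})|\,\lambda'(v,X')\}\dd v\\
&\le C\int_{D^+}\int|\Delta_vI(\phi)(x)|\,w'(x\cup v)\,\pi_{K_v}(\mathrm dx)\dd v\le C\int O_\phi .
\end{align*}
For the second inequality, apply Lemma~\ref{lem:comp} to $X'$ on $K_v$. Then integrate out the points following $v$, each of which multiplies $w'$ by at most $C$. The third is the Cauchy--Schwarz inequality, since $(w'^2/w)(x\cup v)\le C^{|x|+1}$.

For $\lambda'=\lambda$ we have $\E'I(\phi)=0$, so $|I(\phi)(\emptyset)|\le C\int O_\phi$. For general $\lambda'$, the left side of~\eqref{tilt} equals $|\E'I(\phi)|$. This proves the claim.

\emph{Step 2: $h$ is close to a bounded function.} Fix $u_0$ and $0<\varepsilon\le1$, and let $\chi(u)=e^{-\varepsilon\|u-u_0\|}$. By~\eqref{diff},
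\[
|\Delta_vI(\chi h)-\chi(v)\Delta_vI(h)|\le C\varepsilon\int_{K_v}\chi|h| .
\]
Apply~\eqref{tilt} with $\phi=\chi h$ and $\lambda'=\lambda\,(1+\frac12\operatorname{sign}h)$. Lemma~\ref{lem:comp} gives $\E'\lambda(u)\ge c$ on $D$, so
\[
c\int\chi|h|\le C\int\chi\,O_h+C\varepsilon\int\chi|h| .
\]
Fix $\varepsilon$ small enough to absorb the last term. Then $\int_{K_{u_0}}|h|\le C(\chi_0*O_h)(u_0)$, where $\chi_0(u)=e^{-\varepsilon\|u\|}$.

The atom of $\pi_{K_v}$ at $\emptyset$, together with~\eqref{diff} and (H.3), gives $|h(v)|\le CO_h(v)+C\int_{K_v}|h|$. Moreover $O_h\le O_g+C$ by~\eqref{zeta}. Hence $|h|\le K+C(O_g+\chi_0*O_g)$ for a constant $K$. Let $h'$ be $h$ truncated at $\pm K$. Young's convolution inequality gives
\begin{equation}\label{trunc}
\int(h-h')^2\le Cn\vartheta^2 .
\end{equation}

\emph{Step 3: conclusion.} Let $g'=h'+a_\psi^\top s$ and $\lambda'=\lambda e^{\eta g'/2}$. This is a Papangelou intensity, and both $\lambda'^2/\lambda$ and $\lambda^2/\lambda'$ are bounded by (H.3). From~\eqref{tilt} with $\phi=g$, and~\eqref{trunc},
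\[
\int_D\E'\{g'(\lambda'-\lambda)\}\le C\int O_g+C\int|h-h'|\le Cn\vartheta .
\]
For $u\in D$, apply Lemma~\ref{lem:comp} to $X$ and to $X'$ on $B=u+[-R,R]^d\subset D^+$. With all functions evaluated at $u$,
\[
\{\E(g'^2\lambda)\}^2\le C\int g'^2e^{-\eta|g'|/2}\lambda\,w'\dd\pi_B\int g'^2e^{\eta|g'|/2}\lambda\,\frac{w^2}{w'}\dd\pi_B\le C\,\E'\{g'(\lambda'-\lambda)\}.
\]
Here we used that the second integral is bounded and that $y(e^y-1)\ge y^2e^{-|y|}$. Integrating over $D$, and using~\eqref{trunc} and (H.4), we get
\[
1/M\le a^\top\bar A_{11}a\le C(\sqrt\vartheta+\vartheta^2).
\]
Thus $\vartheta\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(i)]
For $A$, take $B_k=\Lambda_k^{++}$ and $F_k=\int_{D\cap\Lambda_k}tt^\top\lambda$. Lemma~\ref{lem:comp} gives $\E(F_k\mid X_{B_k^c})\succeq c\,\E F_k$. The claim for $A_{11}$ follows from (H.4) and~\eqref{mat1}.

For a Borel set $B$, let $V_B$ be the matrix $nV$ with $D$ replaced by $D\cap B$ in all integrals, and let $S_B=I(\one_{D\cap B}t_1)$. Substituting~\eqref{diff} gives
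\begin{equation}\label{cr}
\int_{D\cap B}t_1(u)(\Delta_uS_B)^\top\lambda(u)\dd u=V_B+I(\varphi_B),
\end{equation}
where
\[
\varphi_B(v,x)=\one_{D\cap B}(v)\int_{D\cap B}t_1(u,x\cup v)\,\Delta_ut_1(v,x)^\top\lambda(u,x\cup v)\dd u .
\]
Indeed, the sum in~\eqref{diff} produces $\sum_{v\in X}\varphi_B(v,X\setminus v)$. Its compensator $\int\varphi_B\lambda$ combines with the integral in~\eqref{diff} to produce $\kappa$. By~\eqref{ibp}, it follows that $\E(V_B\mid X_{B^c})=\E(S_BS_B^\top\mid X_{B^c})$, which is the covariance formula of \citet{CR}.

Now let $B$ be a cube of $L^d$ cells, and let $a,g$ be as in Lemma~\ref{lem:osc}. Put
\[
\phi(v,x)=\one\{K_v^+\subset B\}\frac{\Delta_vI(g)(x)}{1+|x\cap K_v|},\qquad J_B=\E\Big\{\int\phi(v)\,\Delta_vI(g)\,\lambda(v)\dd v\ \Big|\ X_{B^c}\Big\}.
\]
We have $\Delta_vI(g)=a^\top\Delta_vS_B$ when $K_v^+\subset B$. Thus $J_B=\E\{I(\phi)\,a^\top S_B\mid X_{B^c}\}$ by~\eqref{ibp}. Lemma~\ref{lem:var} gives $\E\{I(\phi)^2\mid X_{B^c}\}\le CJ_B$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:comp} then yield
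\[
a^\top\E(V_B\mid X_{B^c})\,a\ge cJ_B\ge c\int_{\{v:\,K_v^+\subset B\}}O_g^2 ,
\]
with $c$ independent of $L$.

Sum over all cubes $B$ of $L^d$ cells. Each $K_v^+$ lies in $(L-6)^d$ of them. For $L\ge12$, Lemma~\ref{lem:osc} therefore gives
\[
\frac1{nL^d}\sum_B\E(V_B\mid X_{B^c})\succeq c'\,\mathrm I ,
\]
with $c'>0$ independent of $L$. A point lies in $L^d$ cubes, and two points within distance $R$ lie together in at least $(L-1)^d$. So~\eqref{kap} gives $\|V-(nL^d)^{-1}\sum_BV_B\|\le C/L$. Fix $L$ with $C/L\le c'/3$, and apply~\eqref{mat1} to the matrices $V_B$, padded with zeros. This gives $V\succeq(c'/3)\mathrm I$ with the stated probability.
\end{proof}

\section{Expansion of the oracle estimator}\label{app:exp}

\begin{lemma}\label{lem:or}
Suppose $m^3\le cn^2$ with $c$ small enough. There are a random variable $\xi\ge0$ with $\E\xi\le Cm/n$ and an event $\Omega\subset\Omega_0$ with $\PP(\Omega^c)\le Cm^{3/2}/n$, on which the following hold.
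\begin{enumerate}
\item[(a)] $\tho$ exists, is unique, and $\|\tho_1-\theta_{01}-A_{11}^{-1}U_1\|\le C\xi$.
\item[(b)] If $\theta_2=0$ and $\|\theta-\tho\|\le c/\sqrt m$, then $\ell$ is smooth near $\theta$, and
\[
\ell(\theta)\le\ell(\tho)-c\|\theta-\tho\|^2,\qquad\|\nabla\ell(\theta)-\nabla\ell(\tho)\|_\infty\le C\|\theta-\tho\| .
\]
\end{enumerate}
If $mr_n^2\to0$, then also
\begin{enumerate}
\item[(c)] $\|\tho-\theta_0\|_\infty+\|\nabla\ell(\tho)\|_\infty=O_\PP(r_n)$ and $\int_D(|h_{\tho-\theta_0}|-1)_+=o_\PP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a decoupled approximation.} Use the $3^d$ coding classes with $B_k=\Lambda_k$. Put
\[
U^i=I_i(\one_Dt)/n,\qquad A^i=\E(A\mid\mathcal F_i),\qquad N^i=A-A^i .
\]
The sets $\Lambda_k^+$ of one class tile $\R^d$. So Lemma~\ref{lem:mat} applies to $N^i$, with $F_k=\int_{D\cap\Lambda_k^+}tt^\top\lambda$. Let $H_i=(A^i_{11})^{-1}$ if $A^i_{11}\succeq(c_0/2)\mathrm I$, and $H_i=0$ otherwise. Thus $H_i$ is $\mathcal F_i$-measurable and $\|H_i\|\le C$. Define
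\[
\delta^i=H_iU^i_1,\qquad\tilde\delta=\sum_i\delta^i,\qquad\tilde\theta=\theta_0+\tilde\delta .
\]
Let $Y_k=I(\one_{D\cap\Lambda_k}t_1)$. Lemma~\ref{lem:var} gives
\[
\sum_k\E\|Y_k\|^2\le Cmn,\qquad\E\|\delta^i\|^2\le Cm/n,\qquad\E\|U^i_\psi\|^2\le C/n .
\]
We claim that
\begin{equation}\label{quad}
\E\|N^i_{11}\delta^i\|\le Cm/n .
\end{equation}
Write $n^2N^i_{11}\delta^i=\sum_{k,k'}(N_k)_{11}H_iY_{k'}$, with $k,k'$ in class $i$. Testing the diagonal part against unit vectors and using~\eqref{mat1} bounds its norm by $C(mn\sum_k\|Y_k\|^2)^{1/2}$. This has mean at most $Cmn$. Given $\mathcal F_i$, the pairs $(N_k,Y_k)$ are independent and centered. So two off-diagonal terms are orthogonal unless they have the same unordered pair of indices. The second moment of the off-diagonal part is therefore at most
\[
2\sum_{k,k'}\E\|(N_k)_{11}H_iY_{k'}\|^2\le Cm^2n^2 .
\]
This proves~\eqref{quad}.

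\emph{Step 2: the nonlinear remainder.} Let $h^\circ$ be the function $h_{\tilde\delta}$ computed with each $U^i_\psi$ replaced by zero. Let $\sigma=\|\tilde\delta\|+C\sqrt m\sum_i\|U^i_\psi\|$, so that $\E\sigma^2\le Cm/n$. With $\tilde f=\tilde\delta^\top t_1$, we have on $D$
\[
|h_{\tilde\delta}-h^\circ|\le\sigma,\qquad|\tilde f|\le|h^\circ|+\sigma(1+\|s\|).
\]
For fixed $u$, $h^\circ(u)=n^{-1}\sum_iI_i(h_{a^i})$, where $a^i\in\R^m$ is $\mathcal F_i$-measurable and $\|a^i\|\le C\sqrt m$. Since $m/n$ is small, \eqref{mgf}, \eqref{ha} and H\"older's inequality give $\E\exp\{\sqrt{n/m}\,|h^\circ(u)|\}\le C$. Hence
\begin{equation}\label{hmom}
\E\{|h^\circ(u)|^qe^{2|h^\circ(u)|}\}\le C_q(m/n)^{q/2}.
\end{equation}
For a small constant $c_1$, chosen in Step~3, define
\begin{gather*}
\xi=\sigma^2+\sum_i\|N^i_{11}\delta^i\|+\Big\{\frac1n\int_D(h^\circ)^4e^{2|h^\circ|}\Big\}^{1/2},\\
\Omega=\Omega_0\cap\{\max_i\|N^i_{11}\|\le c_0/2\}\cap\{\sqrt m\,\xi\le c_1\}.
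\end{gather*}
Then $\E\xi\le Cm/n$. The bound on $\PP(\Omega^c)$ follows from Theorem~\ref{thm:clt}(i), \eqref{mat1} and Markov's inequality.

We now work on $\Omega$. There $H_i=(A^i_{11})^{-1}$ and $\sigma\le\eta/8$, so
\begin{equation}\label{rem}
\frac1n\int_D\tilde f^4e^{2|\tilde f|}(1+\|s\|^2)\lambda\le C\xi^2 .
\end{equation}
The gradient at $\tilde\theta$ is
\begin{equation}\label{score}
\nabla\ell(\tilde\theta)=\Big(U-\sum_iA^i_{\cdot1}\delta^i\Big)-\sum_iN^i_{\cdot1}\delta^i-\frac1n\int_Dt\,(e^{\tilde f}-1-\tilde f)\lambda .
\end{equation}
By~\eqref{rem}, the inner product of the last term with any $a\in\R^p$ is at most $C\xi(a^\top Aa)^{1/2}$ in absolute value. So its sup-norm, and the Euclidean norm of its first block, are at most $C\xi$. The first block of the term in parentheses is zero. Consequently
\begin{equation}\label{small}
\|\nabla_1\ell(\tilde\theta)\|\le C\xi,\qquad\|\tilde\delta-A_{11}^{-1}U_1\|\le C\xi .
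\end{equation}

\emph{Step 3: curvature.} Let $\theta_2=0$ and $\|\theta-\tilde\theta\|\le c_2/\sqrt m$, where $c_2\le\eta/8$. Then $\|\psi-\psi_0\|\le\eta/4$, so $\ell$ is smooth near $\theta$. The function $f=(\theta-\tilde\theta)^\top t$ satisfies $|f|\le c_2(M+\|s\|)$. We also have $e^{f+\tilde f}\ge e^{-1}(1-|f|-\tilde f^4)$ and $\|t_1\|^2\le Cm(1+\|s\|^2)$. By~\eqref{ha} and~\eqref{rem},
\[
-\nabla^2_{11}\ell(\theta)\succeq e^{-1}(c_0-Cc_2-Cm\xi^2)\,\mathrm I\succeq(c_0/4)\,\mathrm I
\]
if $c_1$ and $c_2$ are small. Moreover, for $a\in\R^m$ and every $j$,
\[
|e_j^\top\nabla^2\ell(\theta)a|\le\frac Cn\int_D(\|a\|+|h_a|)e^{|h^\circ|}\le C\|a\| ,
\]
because $n^{-1}\int_De^{2|h^\circ|}\le e^2+\xi^2$.

Choose $c_1$ small relative to $c_2$. By~\eqref{small} and concavity, $\ell$ has a unique maximizer on $\{\theta_2=0\}$, and
\[
\|\tho-\tilde\theta\|\le C\xi\le c_2/(2\sqrt m).
\]
Statements (a) and (b) follow.

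\emph{Step 4: sup-norm bounds.} Assume $mr_n^2\to0$, so that $m\log p=o(n)$. Let $a^1,\dots,a^p\in\R^m$ be $\mathcal F_i$-measurable vectors of norm at most $C$. Apply~\eqref{mgf} to the $h_{a^j}$ with $y=\pm\sqrt{(\log p)/n}$, which is allowed by~\eqref{ha}. This gives
\[
\E\max_j|(a^j)^\top U^i_1|\le C\,\E\|U^i_\psi\|+\frac1n\E\max_j|I_i(h_{a^j})|\le C\sqrt{(\log p)/n}.
\]
Taking the rows of $H_i$ and of $A^i_{\cdot1}H_i$ shows that $\|\delta^i\|_\infty+\|A^i_{\cdot1}\delta^i\|_\infty=O_\PP(r_n)$. Theorem~\ref{thm:bern} and Lemma~\ref{lem:var} give $\|U\|_\infty=O_\PP(r_n)$. By~\eqref{mat2},
\[
\E\|N^i_{\cdot1}\delta^i\|_\infty\le C\sqrt{m(m+\log p)}/n\le Cr_n .
\]
Thus $\|\tilde\delta\|_\infty+\|\nabla\ell(\tilde\theta)\|_\infty=O_\PP(r_n)$ by~\eqref{score}. Step~3 transfers these bounds to $\tho$.

Finally, $|h_{\tho-\theta_0}|\le|h^\circ|+\sigma+C\sqrt m\,\xi\le|h^\circ|+1/2$ with probability tending to one. By~\eqref{hmom}, $\int(|h^\circ|-1/2)_+\le C\int(h^\circ)^6=O_\PP(m^3/n^2)=o_\PP(1)$.
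\end{proof}

\section{Proofs of Theorems~\ref{thm:clt}(ii) and~\ref{thm:oracle}}\label{app:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(ii)]
We may assume $m^2\le cn$ with $c$ small, since the bound is otherwise trivial. Define
\[
\alpha=A_{11}^{-1}G^\top(G\Sigma G^\top)^{-1/2}e
\]
on configurations where $A_{11}$ and $V$ dominate $(c_0/2)\mathrm I$, and $\alpha=0$ elsewhere. Then $\|\alpha\|\le C$, and $\alpha^\top V\alpha=1$ on $\Omega_0$. Let $S=nU_1$ and $T=\alpha^\top S/\sqrt n$. By Lemma~\ref{lem:or}(a),
\[
|\E F(T^{\mathrm o})-\E F(T)|\le2\PP(\Omega^c)+C\sqrt n\,\E\xi\le Cm/\sqrt n .
\]
Stein's equation $f'(y)-yf(y)=F(y)-\E F(Z)$ has a solution with $\|f\|_\infty,\|f'\|_\infty,\|f''\|_\infty\le2$ \citep[Lemma~2.4]{CGS}. It remains to show that $|\E\{Tf(T)-f'(T)\}|\le Cm/\sqrt n$.

We first bound the effect of adding a point $u\in D$. For $a\in\R^m$, let $[a]_u=\|a\|+|h_a(u)|+\int_{K_u}|h_a|$. By~\eqref{ha}, $[a]_u\le C\sqrt m\|a\|$ and $\int_D[a]_u^2\dd u\le Cn\|a\|^2$. Finite range, \eqref{kap} and~\eqref{diff} give
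\[
|a^\top(\Delta_uA_{11})b|+|a^\top(\Delta_uV)b|\le C[a]_u[b]_u/n,\qquad|a^\top\Delta_uS|\le C\{[a]_u+\|a\|\zeta(u)\}.
\]
In particular $\|\Delta_uA_{11}\|+\|\Delta_uV\|\le Cm/n\le c_0/2$. So on $\Omega_0$ the formula for $\alpha$ also applies at $X\cup u$.

On $\Omega_0$, let $\alpha^1,\dots,\alpha^{k_0}$ be the columns of $A_{11}^{-1}G^\top$, and put $\omega(u)=\sum_j[\alpha^j]_u$. Then
\[
\omega\le C\sqrt m,\qquad\int_D\omega^2\le Cn,\qquad[\alpha]_u\le C\omega(u).
\]
The identity $\Delta_u\alpha^j=-A_{11}(X\cup u)^{-1}(\Delta_uA_{11})\alpha^j$ gives $\|\Delta_u\alpha^j\|\le C\sqrt m\,\omega(u)/n$. The entries $(\alpha^j)^\top V\alpha^{j'}$ of $G\Sigma G^\top$ then have increments of the same order. The inverse square root is Lipschitz on symmetric $k_0\times k_0$ matrices with spectrum in $[c,C]$. Therefore
\begin{equation}\label{dalpha}
\|\Delta_u\alpha\|\le C\sqrt m\,\omega(u)/n\qquad\text{on }\Omega_0 .
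\end{equation}

By~\eqref{ibp},
\[
\E\{Tf(T)\}=\frac1{\sqrt n}\,\E\int_Dt_1(u)^\top\big\{(\Delta_u\alpha)f(T+\Delta_uT)+\alpha\,\Delta_uf(T)\big\}\lambda(u)\dd u .
\]
The event $\Omega_0^c$ contributes at most $C\sqrt{mn}\,\PP(\Omega_0^c)\le C/\sqrt n$. On $\Omega_0$, the term with $\Delta_u\alpha$ is at most $Cmn^{-3/2}\int_D\omega\le Cm/\sqrt n$, by~\eqref{dalpha}.

For the other term, note that $\sqrt n\,\Delta_uT=\alpha^\top\Delta_uS+(\Delta_u\alpha)^\top(S+\Delta_uS)$. Taylor's formula gives
\[
\Big|\Delta_uf(T)-f'(T)\frac{\alpha^\top\Delta_uS}{\sqrt n}\Big|\le C\,\frac{(\omega+\zeta)^2}n+C\,\frac{\sqrt m\,\omega\,(\|S\|+\sqrt m+\zeta)}{n^{3/2}} .
\]
Multiply by $|\alpha^\top t_1|\lambda/\sqrt n\le C\omega(1+\|s\|)\lambda/\sqrt n$, integrate over $D$, and take the expectation on $\Omega_0$. Using~\eqref{zeta} and $\E\|S\|\le C\sqrt{mn}$, the result is at most
\[
C\big(\sqrt{m/n}+m/\sqrt n+m^{3/2}/n\big)\le Cm/\sqrt n .
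\]
By~\eqref{cr} with $B=D$, we have shown that
\[
\E\{Tf(T)\}=\E\big[\one_{\Omega_0}f'(T)\{1+n^{-1}\alpha^\top I(\varphi_D)\alpha\}\big]+O(m/\sqrt n).
\]
Since $\Delta_uz=0$, the matrix $\varphi_D$ has at most $ml$ non-zero entries. Each entry $\phi$ satisfies $\phi^2\lambda\le C$, by the Cauchy--Schwarz inequality and~\eqref{lam2}. Lemma~\ref{lem:var} gives $\E\|I(\varphi_D)\|\le C\sqrt{mn}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Part (i) follows from Lemma~\ref{lem:or} and $\E\|U_1\|^2\le Cm/n$.

For (ii), let $\epsilon_n'=\min(\epsilon_n/2,c/\sqrt m)$, so that $\epsilon'_n/r_n\to\infty$. Consider the ball $\{\theta_2=0,\ \|\theta-\tho\|\le\epsilon'_n\}$. By (i) and Lemma~\ref{lem:or}(b), with probability tending to one $Q$ is continuous on this ball and satisfies
\[
Q(\theta)-Q(\tho)\le-c\|\theta-\tho\|^2+\sqrt m\,a_n\|\theta-\tho\| .
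\]
A maximizer $\hat\theta$ on the ball therefore has $\|\hat\theta-\tho\|\le C\sqrt m\,a_n<\epsilon_n'$. So it is a local maximizer on $\{\theta_2=0\}$.

Lemma~\ref{lem:or}(b) also gives $\|\nabla\ell(\hat\theta)\|_\infty=O_\PP(r_n)$, which is less than $b_n$ with probability tending to one. By continuity of $\nabla\ell$ and the definition of $b_n$, we then have $Q(\theta_1,\theta_2)\le Q(\theta_1,0)\le Q(\hat\theta)$ in a neighborhood of $\hat\theta$ in $\R^p$.

For (iii), $\sqrt n\|\hat\theta-\tho\|=o_\PP(1)$. The limit follows from Theorem~\ref{thm:clt} and the Cram\'er--Wold device. To evaluate $\Sigma$ at $\hat\theta$, put $\varepsilon=M\sqrt m\|\hat\theta-\theta_0\|=O_\PP(m/\sqrt n)$. Then $|\log(\lambda_{\hat\theta}/\lambda)|\le\varepsilon(1+\|s\|)$. By~\eqref{poly}, \eqref{ha} and~\eqref{lam2}, the matrices $A_{11}$ and $V$ change by at most $C\varepsilon$ in norm once $\varepsilon\le\eta/4$. Slutsky's lemma concludes the proof.
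\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

For $\theta\in\Theta$, put $\delta=\theta-\tho$ and $f=\delta^\top t$, and define
\[
\mathcal D(\delta)=\ell(\tho)+\nabla\ell(\tho)^\top\delta-\ell(\theta)=\frac1n\int_D(e^f-1-f)\lambda_{\tho}\ge0 .
\]
The important feature of the next bound is that its $\ell_1$ error involves only the inactive coordinates.

\begin{lemma}\label{lem:rsc}
Suppose $mr_n^2\to0$ and $\tau/r_n\to\infty$. There is a constant $c_3>0$ such that, with probability tending to one, $\tho\in\Theta$ and, for all $\theta\in\Theta$,
\[
\mathcal D(\delta)\ge c_3\Big(\delta^\top\bar A\delta-\frac{\|\delta_1\|^2}{2M}\Big)-\frac\tau8\|\delta_2\|_1 .
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:oracle}(i) and Lemma~\ref{lem:or}(c) show that $\tho\in\Theta$ with probability tending to one. Put $\Phi(\delta)=\|\delta_1\|^2+\tau\|\delta_2\|_1$.

\emph{Step 1: truncation.} For a constant $K$, let $\mu=\lambda\one\{\|s\|\le K\}$ and $K'=2\rho+2+2\rho K$. For deterministic $\delta\in\R^p$, define
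\[
\mathcal Q(\delta)=\frac1n\int_Df^2\mu,\qquad\mathcal T(\delta)=\frac1n\int_D\min(f^2,K'^2)\,\mu .
\]
Use the coding blocks $B_k=\Lambda_k^{++}$. Define $\mathcal Q^*$ and $\mathcal T^*$ by replacing each integral over $D\cap\Lambda_k$ by its conditional mean given $X_{B_k^c}$.

By (H.3), $f^2(\lambda-\mu)\le Ce^{-\eta K/2}(h_\delta^2+\|\delta_\psi\|^2)$ on $D$. By Lemma~\ref{lem:comp} and~\eqref{gram}, we can fix $K$ so large that
\begin{equation}\label{qstar}
\mathcal Q^*(\delta)\ge c\,\E\mathcal Q(\delta)\ge\frac c2\Big(\delta^\top\bar A\delta-\frac{\|\delta_1\|^2}{4M}\Big)\qquad\text{for all }\delta .
\end{equation}

Let $\delta=\theta-\theta'$ with $\theta,\theta'\in\Theta$, and let $D_0=\{u\in D:\max(|h_\theta|,|h_{\theta'}|)>\rho+1\}$. Then $|D_0|\le2$ and $\int_{D_0}|h_\delta|\le2+4\rho$. Where $\mu>0$, we have $|f|\le C\|\delta\|_1$ on $D$ and $|f|\le K'$ on $D\setminus D_0$. Hence, for every configuration,
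\begin{equation}\label{exc}
0\le\mathcal Q-\mathcal T\le\frac1n\int_{D_0}f^2\mu\le\frac Cn\min(\|\delta\|_1^2,\|\delta\|_1)\le\frac Cn(m\|\delta_1\|^2+\|\delta_2\|_1)=o(1)\Phi(\delta).
\end{equation}
We used $\min\{(x+y)^2,x+y\}\le4x^2+2y$ for $x,y\ge0$. The same bound follows for $\mathcal Q^*-\mathcal T^*$.

Now take $\theta'=\tho$. On $D\setminus D_0$, where $\mu>0$, we have $\lambda_{\tho}\ge c\lambda$ and $e^f-1-f\ge cf^2$. Thus
\[
\mathcal D(\delta)\ge c\,\mathcal Q(\delta)-o(1)\Phi(\delta).
\]
By~\eqref{qstar} and~\eqref{exc}, it suffices to prove two uniform bounds. For each fixed $\varepsilon>0$, with probability tending to one,
\[
|\mathcal Q-\mathcal Q^*|\le\varepsilon\Phi\ \text{ on }\{\|\delta_2\|_1\le1\},\qquad|\mathcal T-\mathcal T^*|\le\varepsilon\Phi\ \text{ on }\{\|\delta_2\|_1>1\}.
\]

\emph{Step 2: the case $\|\delta_2\|_1\le1$.} We have $(\mathcal Q-\mathcal Q^*)(\delta)=\delta^\top N\delta$, with $N$ as in Lemma~\ref{lem:mat}. Expanding in blocks gives
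\[
|\delta^\top N\delta|\le\Big(\|N_{11}\|+\frac\varepsilon2\Big)\|\delta_1\|^2+\Big(\frac2\varepsilon\max_j\|e_j^\top N_{\cdot1}\|^2+\max_{j,j'}|e_j^\top Ne_{j'}|\Big)\|\delta_2\|_1^2 .
\]
By Lemma~\ref{lem:mat}, $\|N_{11}\|=o_\PP(1)$ and the second bracket is $O_\PP(r_n)=o_\PP(\tau)$. Since $\|\delta_2\|_1^2\le\|\delta_2\|_1$, the first bound follows.

\emph{Step 3: the case $\|\delta_2\|_1>1$.} Here $\Phi(\delta)>\tau$. It is enough to treat one class $i$, conditionally on $\mathcal F_i$. Let $W(y)$ be the supremum, over $\Phi(\delta)\le y$, of the absolute contribution of this class to $\mathcal T-\mathcal T^*$.

Write each cell integral as an integral over $v\in\Lambda_0$, evaluated at $u_k=v+Rk$. For fixed $v$, the integrand is a $C$-Lipschitz function of $\delta^\top\tilde t_k$ that vanishes at zero, where
\[
\tilde t_k=t(u_k)\one\{u_k\in D,\ \|s(u_k)\|\le K\}.
\]
These vectors have bounded entries, and at most $Cn$ of them are non-zero. Let $\varsigma_k$ be independent random signs. The symmetrization and contraction inequalities \citep[Chapter~11]{BLM} give
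\begin{align*}
\E\{W(y)\mid\mathcal F_i\}&\le\frac Cn\int_{\Lambda_0}\E\Big\{\sqrt y\,\Big\|\sum_k\varsigma_k(\tilde t_k)_1\Big\|+\frac y\tau\Big\|\sum_k\varsigma_k\tilde t_k\Big\|_\infty\ \Big|\ \mathcal F_i\Big\}\dd v\\
&\le C\Big(\sqrt{\frac{my}n}+\frac y\tau\sqrt{\frac{\log p}n}\Big).
\end{align*}
For $y\ge\tau$, this is at most $Cy(\sqrt{r_n/\tau}+r_n/\tau)=o(y)$, uniformly in $y$.

Changing one block changes $W(y)$ by at most $C/n$. So its conditional variance is at most $C/n$, by the Efron--Stein inequality. For fixed $\varepsilon'>0$ and large $n$, Chebyshev's inequality gives
\[
\sum_{j\ge0}\PP\{W(2^j\tau)>\varepsilon'2^j\tau\}\le\frac{C}{\varepsilon'^2n\tau^2}\to0 .
\]
Every $\delta$ with $\Phi(\delta)>\tau$ has $2^{j-1}\tau<\Phi(\delta)\le2^j\tau$ for some $j\ge1$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By~\eqref{theta0}, $m\tau^2\le(l+1)(m-l)\beta_{\min}^2\le C$. Hence $mr_n^2\to0$. We work on the event where Lemma~\ref{lem:rsc} holds and
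\[
\|\nabla\ell(\tho)\|_\infty\le\tau/8,\qquad\min_{l<j\le m}|\tho_j|\ge3\gamma\tau/2 .
\]
Its probability tends to one by Theorem~\ref{thm:oracle}(i). On this event, $\tho$ selects exactly the active covariates.

For $\theta\in\Theta$, consider the set of badly weighted coordinates
\[
J(\theta)=\{l<j\le m:P'(|\theta_j|)>0\}\cup\{j>m:P'(|\theta_j|)<\tau/2\}.
\]
By~\eqref{pen}, each $j\in J(\theta)$ has $|\theta_j-\tho_j|\ge\gamma\tau/2$. So
\begin{equation}\label{count}
|J(\theta)|\le4\|\theta-\tho\|^2/(\gamma\tau)^2 .
\end{equation}
Let $\theta^+$ be obtained from $\theta$ by one step of~\eqref{lla}. Put $\delta=\theta^+-\tho$ and $J=J(\theta)$. Compare the objective at $\theta^+$ and at $\tho$, and use $\nabla_1\ell(\tho)=0$. This gives
\[
\mathcal D(\delta)\le\frac\tau8\|\delta_2\|_1+\tau\|\delta_J\|_1-\frac\tau2\|\delta_2\|_1 .
\]
Since $\mathcal D\ge0$, Lemma~\ref{lem:rsc} yields
\[
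c_3\Big(\delta^\top\bar A\delta-\frac{\|\delta\|^2}{2M}\Big)_++\frac\tau4\|\delta_2\|_1\le\tau\sqrt{|J|}\,\|\delta\| .
\]
If $|J|\le m$, this implies $\|\delta\|_1\le5\sqrt m\|\delta\|$. Then (H.5) and~\eqref{count} give
\begin{equation}\label{halve}
\|\theta^+-\tho\|\le\frac{2M}{c_3}\,\tau\sqrt{|J(\theta)|},\qquad|J(\theta^+)|\le\frac12|J(\theta)| ,
\end{equation}
provided $\gamma\ge\gamma_0=\max(3,6M/c_3)$.

We have $|J(0)|\le m$. So $J(\theta^{(k)})$ is empty for $k>\log_2m$, and then $\theta^{(k+1)}=\tho$. This proves (i).

For (ii), \eqref{halve} now holds without the restriction $|J|\le m$. Let $\theta$ be a local maximizer of $Q$ on $\Theta$ with a finite value. Since $P'$ is Lipschitz, $Q$ agrees near $\theta$ with the concave objective in~\eqref{lla} built from $\theta$, up to a constant and a second-order term. So $\theta$ maximizes that objective on $\Theta$, and we may take $\theta^+=\theta$. Then~\eqref{halve} forces $J(\theta)=\emptyset$ and $\theta=\tho$. A global maximizer exists by compactness and upper semicontinuity, so it is $\tho$.
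\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\paragraph{The models.} Let $l=0$ and $k=m-1=4^\nu$. Let $H$ be the $\nu$-th Kronecker power of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. It is symmetric with entries $\pm1$, it satisfies $H^2=k\mathrm I$, and its rows sum to $\sqrt k$.

Split a cube $D$ of volume $n$ into halves $D'$ and $D''$. Split $D'$ into sets $D_i^\pm$, $1\le i\le k$, each of volume $v=n/(4k)$. Note that $v\to\infty$. Define the covariates as follows, each being zero where unspecified:
\begin{itemize}
\item for $j\le k$, $z_j=\pm H_{ij}$ on $D_i^\pm$;
\item $z_{k+1}=1$ on $D'$;
\item $z_{k+2},\dots,z_p$ are orthogonal $\pm1$-valued functions on $D''$ with integral zero, for instance Rademacher functions.
\end{itemize}
The models are indexed by $j_0\in\{k+2,\dots,p\}$. We set $\beta_{0j}=k^{-1/2}$ for $j\le k$, $\beta_{0j_0}=\beta_*$, and all other coefficients to zero.

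The intensity is $e^{\pm1}$ on $D_i^\pm$ and lies in $[1/e,e]$ everywhere. Also $n^{-1}\int_Dzz^\top=\mathrm I/2$. Thus (H.1)--(H.5) hold.

\paragraph{Proof of (i).} The Kullback--Leibler divergence between any two models is at most $Cn\beta_*^2=o(\log p)$. There are $p-m\ge p/2$ models, with distinct supports. Fano's inequality gives the result.

\paragraph{Proof of (iii).} Let $y_i=(|X_{D_i^+}|-|X_{D_i^-}|)/(2v)$. These variables are independent, with mean $y_*=\sinh1$, variance $2k\cosh(1)/n$ and fourth central moment $O(v^{-2})$. Write $\beta'=(\beta_1,\dots,\beta_k)$. When $\beta_{k+1}=0$,
\begin{equation}\label{exscore}
\nabla_{\beta'}\ell=\frac1{2k}H\{y-\sinh(H\beta')\},
\end{equation}
where $\sinh$ acts on each coordinate. So the oracle estimator satisfies $H\hat\beta'^{\,\mathrm o}=\operatorname{arsinh}y$.

If $F$ has a bounded third derivative and $k\to\infty$, Taylor's formula gives
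\begin{equation}\label{taylor}
\frac1k\sum_iF(y_i)=F(y_*)+F'(y_*)(\bar y-y_*)+F''(y_*)\cosh(1)\frac kn+o(k/n)\qquad\text{in }L^1 ,
\end{equation}
where $\bar y$ is the average of the $y_i$. Let $G$ have its first $k$ entries equal to $k^{-1/2}$ and its last entry zero. Then
\[
G(\tho_1-\theta_{01})=\frac1k\sum_i\operatorname{arsinh}y_i-1,\qquad G\Sigma G^\top=2/\cosh1 .
\]
Apply~\eqref{taylor} to $F=\operatorname{arsinh}$, for which $F''(y_*)<0$. After studentization, the linear term is a standardized difference of two independent Poisson variables with means of order $n$. Its Wasserstein distance to $\mathcal N(0,1)$ is $O(n^{-1/2})$. The next term is $-c_*k/\sqrt n$ with $c_*>0$. This proves (iii).

\paragraph{Proof of (ii).} Suppose that, for some $\tau$, $\beta$ is a local maximizer with the true support. The random bounds below do not depend on $\tau$ or $\beta$.

Stationarity in the coordinate $j_0$, together with~\eqref{pen}, gives
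\[
\frac\tau2\le P'(|\beta_{j_0}|)+\frac12\sinh|\beta_{j_0}|=\frac1n\Big|\sum_{u\in X}z_{j_0}(u)\Big|=O_\PP(\beta_*+n^{-1/2}).
\]
Hence $\tau=o_\PP(k/n)$. In particular $\tau=o_\PP(k^{-1/2})$, because $m^3=o(n^2)$.

Let $J=\{j\le k:|\beta_j|<\gamma\tau\}$. Stationarity gives $\|\nabla_{\beta'}\ell\|\le\tau\sqrt{|J|}$. By~\eqref{exscore} and $\sinh'\ge1$,
\[
\|\beta'-\hat\beta'^{\,\mathrm o}\|\le2\tau\sqrt{|J|}.
\]
By Theorem~\ref{thm:oracle}(i), with probability tending to one every coordinate of $\hat\beta'^{\,\mathrm o}$ exceeds $\frac12k^{-1/2}>(\gamma+2)\tau$. Each $j\in J$ then has $|\beta_j-\hat\beta^{\mathrm o}_j|>2\tau$. This forces $J=\emptyset$ and $\beta'=\hat\beta'^{\,\mathrm o}$.

Finally, \eqref{taylor} with $F(y)=\sqrt{1+y^2}$ gives
\[
\partial_{k+1}\ell(\beta)=\frac{|X_{D'}|}n-\frac1{2k}\sum_i\sqrt{1+y_i^2}=-\frac{1+o_\PP(1)}{2\cosh^2(1)}\,\frac kn ,
\]
since the linear fluctuations are $O_\PP(n^{-1/2})=o_\PP(k/n)$. A local maximizer with $\beta_{k+1}=0$ must satisfy $|\partial_{k+1}\ell(\beta)|\le\tau=o_\PP(k/n)$. This is a contradiction with probability tending to one. \qed

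\end{document}
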